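\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\head}[1]{\medskip\noindent{\sc #1}}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\title{Shifted Lattice Theories from First Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\sc Abstract:} We give a short proof of the theorem of Dong and Mason that shifting the conformal vector of a lattice theory produces regular vertex operator algebras with prescribed pathologies. No representation theory of lattice vertex algebras is assumed. One formula for the weights controls the grading, and one operator product controls the modules.

\section{Introduction}

A vertex operator algebra $V$ may have a semisimple representation theory and still be unlike the familiar examples. Dong and Mason \cite{DM} single out three ways in which this can happen:
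\begin{quote}
(i) $V_n\neq0$ for some $n<0$;\\
(ii) $V$ is not isomorphic to its dual module $V'$;\\
(iii) $\dim V_0\geq2$.
\end{quote}
Their examples come from a positive-definite even lattice $L$ of rank $l$, with dual lattice $L^o$. For $h\in H=\C\otimes L$, let $V_{L,h}$ be the lattice vertex algebra $V_L$ with its conformal vector $\omega$ replaced by
\[
\omega_h=\omega+h(-2)\vac .
\]
The following statement collects Theorems 3.1, 3.3, 4.1, 4.2 and 4.4, Proposition 3.2 and the existence table of Section 5 in \cite{DM}.

\head{Main Theorem:}
{\it
\begin{itemize}
\item[(a)] $V_{L,h}$ is a $\C$-graded vertex operator algebra with central charge $c_h=l-12(h,h)$ and partition function $\theta_{L-h}(q)/\eta(q)^l$. It is $k$-graded if $h\in k\otimes L^o$ for a subgroup $\Z\subseteq k\subseteq\C$. In particular it is a vertex operator algebra if $h\in L^o$.
\item[(b)] For $h\in L^o$, $V_{L,h}$ is simple, regular, rational and $C_2$-cofinite. Its categories of weak, admissible and ordinary modules are equivalent to those of $V_L$. It is self-dual exactly when $2h\in L$.
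\item[(c)] If $L\neq0$, each simple $V_L$-module shares its partition function with infinitely many nonisomorphic $V_{L,h}$, $h\in L^o$.
\item[(d)] Each $c\in8\Z$ is the central charge of infinitely many nonisomorphic holomorphic, $C_2$-cofinite vertex operator algebras.
\item[(e)] Property (i) implies (iii). Each of the six combinations of (i)--(iii) that this allows occurs for infinitely many simple, regular vertex operator algebras.
\end{itemize}}

\noindent
(The condition $\Z\subseteq k$ is left implicit in \cite{DM}. It is forced when $L\ne0$, since the weight $1$ occurs.)

The substance lies in (b). In \cite{DM} it is deduced from the regularity of $V_L$, and recent work \cite{SY,Y} quotes it from there. The proof of that regularity \cite[Lemma 3.15, Theorem 3.16]{DLM1} has three stages. A minimal counterexample argument finds a Heisenberg vacuum vector, using the simplicity of $V_L$. Dong's classification \cite{D} then identifies the simple modules. Finally the proof of that classification is re-entered to obtain complete reducibility. Another treatment of these modules is in \cite{LW}.

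We replace all three stages by one observation. On any weak module, the product of the fields of $e^\alpha$ and $e^{-\alpha}$ is an exponential in the Heisenberg modes, and locality forces this exponential to have only finitely many negative powers. One coefficient then shows that $\alpha(0)$ is semisimple with integral eigenvalues, and another shows that the positive modes are locally nilpotent. Simplicity, classification and complete reducibility follow together. The rest of the proof is also shortened: a single estimate gives both grading axioms, and a single lattice gives all six cases of (e).

Much of what we use is borrowed. The shift and its Virasoro calculation go back to \cite{DLinM,MN}, and the families in (c) and (d) are those of \cite{DM}. The exponential formula is classical, and products of this kind are used on twisted modules in \cite{BK}; it is the deduction made from it in Lemma 4.1 that we have not seen elsewhere. Proposition 4.2 combines the algebraic Stone--von Neumann argument \cite[Section 1.7]{FLM} with the diagonal trick familiar from highest weight theory. The $C_2$ argument is the standard one (cf.\ \cite[Proposition 12.5]{DLM2}), and duality for shifted lattice theories is treated in \cite{ALSW}.

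Section 2 lists the general facts that we need. Sections 3 and 4 prove (a) and (b), and Section 5 proves (c)--(e).

\section{$\C$-graded Vertex Operator Algebras and Modules}

We follow the terminology of \cite{DM,DLM1}.

\head{Definition:} A \emph{$\C$-graded vertex operator algebra} is a vertex algebra $V$ with a state $\omega$ whose modes $L(n)$ satisfy the Virasoro relations with some central charge $c$, such that $Y(L(-1)v,z)=\frac{d}{dz}Y(v,z)$, the operator $L(0)$ is semisimple with finite-dimensional eigenspaces $V_r$, and only finitely many eigenvalues have $\operatorname{Re}r<|\operatorname{Im}r|$. It is \emph{$k$-graded} if the eigenvalues lie in $k$. Its \emph{partition function} is $\operatorname{Tr}_Vq^{L(0)-c/24}$.

\medskip
The $\Z$-graded case is that of a vertex operator algebra. A \emph{weak} module is a module for the underlying vertex algebra. It is \emph{admissible} if it has a compatible grading by nonnegative integers. It is \emph{ordinary} if $L(0)$ is semisimple, with finite-dimensional eigenspaces and spectrum bounded below in each coset of $\Z$. Morphisms are module homomorphisms. We call $V$ \emph{regular} if every weak module is a direct sum of simple ordinary modules, \emph{rational} if admissible modules are completely reducible, and \emph{holomorphic} if it is rational with $V$ as its only simple module.

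We use four textbook facts. Here $W$ is a weak module and $w\in W$.

\begin{itemize}
\item[(F1)] If $N\geq0$ and $u_nv=0$ for $n\geq N$, then $F(x,y)=(x-y)^NY(u,x)Y(v,y)w$ lies in $W((x,y))=W[[x,y]][x^{-1},y^{-1}]$, and
\[
F(y+s,y)=s^N\,Y(Y(u,s)v,y)w\quad\mbox{in } W((y))[[s]].
\]
These are weak commutativity and weak associativity \cite[Chapter 4]{LL}.
\item[(F2)] The submodule generated by $w$ is spanned by the vectors $v_nw$ \cite[Proposition 4.5.6]{LL}.
\item[(F3)] The graded dual $W'$ of a simple ordinary module is a simple module, on which $Y(v,z)$ is the transpose of $Y(e^{zL(1)}(-z^{-2})^{L(0)}v,z^{-1})$ \cite[Sections 5.2, 5.3]{FHL}.
\item[(F4)] The span $C_2(V)$ of the states $u_{-2}v$ contains $u_{-n}v$ for $n\geq2$, and $V/C_2(V)$ is a commutative associative algebra under $u_{-1}v$ \cite{Z}. We call $V$ \emph{$C_2$-cofinite} if this algebra has finite dimension.
\end{itemize}

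\section{The Shifted Grading}

From the theory of lattice vertex algebras we take only their construction \cite[Sections 6.3--6.5]{LL}. Let $M(1)$ be the Heisenberg Fock space of $H$. For $\lambda\in L^o$,
\[
V_{L+\lambda}=\bigoplus_{\mu\in L+\lambda}M(1)\otimes e^\mu
\]
is a module for the vertex operator algebra $V_L$, which has central charge $l$. Each summand is an irreducible Heisenberg module, on which $\beta(0)=(\beta,\mu)$ for $\beta\in H$. For $\alpha\in L$,
\begin{equation}\label{ope}
Y(e^\alpha,z)e^\mu=\varepsilon\, z^{(\alpha,\mu)}e^{A(z)}e^{\alpha+\mu},
\qquad A(z)=\sum_{n\geq1}\frac{\alpha(-n)}{n}z^n,
\end{equation}
where $\varepsilon$ is a nonzero constant depending on $\alpha$ and $\mu$. On every weak module we have
\[
[\beta(m),\gamma(n)]=m(\beta,\gamma)\delta_{m,-n},\qquad [L(m),\beta(n)]=-n\beta(m+n),
\]
and the field of $\beta_1(-n_1)\cdots\beta_j(-n_j)\vac$ is the normally ordered product of the fields $\partial^{n_i-1}\beta_i(z)/(n_i-1)!$. Normal ordering places the modes $\beta(n)$, $n\geq0$, on the right. As usual, $\theta_C(q)=\sum_{\mu\in C}q^{(\mu,\mu)/2}$ and $\eta(q)=q^{1/24}\prod_{n\geq1}(1-q^n)$.

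\head{Theorem 3.1:} {\it Part (a) holds. Moreover, if $h\in L^o$ then each $V_{L+\lambda}$ is an ordinary $V_{L,h}$-module.}

\head{Proof:} The modes of $\omega_h$ are $L_h(n)=L(n)-(n+1)h(n)$. So $L_h(-1)=L(-1)$, and
\begin{align*}
[L_h(m),L_h(n)]&=[L(m),L(n)]+(n^2+n-m^2-m)h(m+n)\\
&\qquad-(m^3-m)(h,h)\delta_{m,-n}\\
&=(m-n)L_h(m+n)+\tfrac{1}{12}(m^3-m)c_h\delta_{m,-n}.
\end{align*}
Take the basis of $V_{L+\lambda}$ consisting of vectors $u\otimes e^\mu$, with $u$ a monomial of degree $n$ in $M(1)$. On such a vector $L_h(0)$ has eigenvalue
\begin{equation}\label{wt}
r=n+\tfrac12(\mu,\mu)-(h,\mu)=n+\tfrac12(\mu-h,\mu-h)-\tfrac12(h,h).
\end{equation}
Thus $\operatorname{Re}r-|\operatorname{Im}r|\geq n+\frac12|\mu|^2-K|\mu|$ for a constant $K$, and this tends to $+\infty$ along the basis. Hence the eigenspaces are finite-dimensional and the truncation condition holds. The first expression in (\ref{wt}) gives the $k$-grading. The second gives $r-c_h/24=n-l/24+\frac12(\mu-h,\mu-h)$, and hence the partition function $\theta_{L+\lambda-h}/\eta^l$.\done

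\section{Modules and Duality}

\head{Lemma 4.1:} {\it Let $W$ be a weak $V_L$-module, $0\neq w\in W$ and $\alpha\in L$. Then
\begin{itemize}
\item[(1)] $Y(e^{-\alpha},y)w\neq0$;
\item[(2)] $w$ is a sum of eigenvectors of $\alpha(0)$ with integral eigenvalues;
\item[(3)] for each $n\geq1$, some power of $\alpha(n)$ kills $w$.
\end{itemize}}

\head{Proof:} Put $N=(\alpha,\alpha)$ and $F(x,y)=(x-y)^NY(e^\alpha,x)Y(e^{-\alpha},y)w$. By (\ref{ope}) we have $s^NY(e^\alpha,s)e^{-\alpha}=\varepsilon e^{A(s)}\vac$. So (F1) gives $F\in W((x,y))$ and
\[
F(y+s,y)=\varepsilon\,{:}\exp\Big(\sum_{n\geq1}\frac{s^n}{n!}\partial^{n-1}\alpha(y)\Big){:}\,w
=\varepsilon\,{:}\exp\Big(\int_y^{y+s}\alpha(z)\,dz\Big){:}\,w .
\]
The negative modes contribute $A(y+s)-A(y)$ to the integral. We remove them by setting $G(x,y)=\varepsilon^{-1}e^{A(y)-A(x)}F(x,y)$. This still lies in $W((x,y))$, because the exponential is a power series in $x$ and $y$. Substituting $s=y(e^t-1)$, we obtain in $W((y))[[t]]$
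\begin{equation}\label{key}
G(ye^t,y)=\exp\Big(t\alpha(0)+\sum_{n\geq1}\frac{1-e^{-nt}}{n}\,\alpha(n)y^{-n}\Big)w .
\end{equation}
Since $G\in W((x,y))$, the powers of $y$ on the left are bounded below \emph{uniformly in $t$}, and the coefficient of each is a Laurent polynomial in $e^t$.

(1) At $t=0$ we get $G(y,y)=w$, so $F\neq0$.

(2) The coefficient of $y^0$ gives $e^{t\alpha(0)}w=\sum_ke^{kt}w_k$, where $k$ runs over a finite set of integers. So $\alpha(0)^jw=\sum_kk^jw_k$ for all $j\geq0$, and $\prod_k(\alpha(0)-k)$ kills $w$.

(3) Let $R$ be the polynomial algebra on the $\alpha(n)$, $n\geq0$, modulo the annihilator of $w$. Almost all $\alpha(n)$ vanish in $R$. If (3) fails, there is a largest $d\geq1$ such that $\alpha(d)$ is not nilpotent in $R$. Modulo nilpotent elements, each term of the exponent in (\ref{key}) has degree at least $1$ in $t$ and at most $d$ in $y^{-1}$. So the coefficient of $t^jy^{-jd}$ in the exponential is $\alpha(d)^j/j!$ plus a nilpotent element. For large $j$ this coefficient is zero, a contradiction.\done

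\head{Proposition 4.2:} {\it The modules $V_{L+\lambda}$, for $L+\lambda\in L^o/L$, are simple and pairwise nonisomorphic. Every weak $V_L$-module $W$ is a direct sum of copies of them.}

\head{Proof:} Say that $w$ has \emph{charge} $\lambda$ if $\beta(0)w=(\beta,\lambda)w$ for all $\beta\in H$. Call it a \emph{vacuum vector} if moreover $\beta(n)w=0$ for all $\beta$ and all $n\geq1$. Apply Lemma 4.1 to a basis of $L$. It shows that $W$ is graded by charges in $L^o$, and that every $\beta(n)$ with $n\geq1$ is locally nilpotent.

First, $W$ is generated by vacuum vectors. Indeed, if $[a,b]=1$ and $a$ is locally nilpotent, then $\pi=\sum_j(-b)^ja^j/j!$ satisfies
\[
a\pi=0,\qquad w=\sum_j\frac{b^j}{j!}\,\pi a^jw .
\]
Given $w$ of charge $\lambda$, choose $m$ such that all $\beta(n)$ with $n>m$ kill $w$. Apply this formula in turn to the mutually commuting pairs $(a,b)=(\beta_i(n),\beta_i(-n)/n)$, where $1\leq n\leq m$ and the $\beta_i$ form an orthonormal basis of $H$. The result expresses $w$ as a sum of products of modes applied to vacuum vectors.

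Now let $w\neq0$ be a vacuum vector of charge $\lambda$, and let $X$ be the submodule of $W\oplus V_{L+\lambda}$ generated by $\xi=(w,e^\lambda)$. Modes of states in $M(1)\otimes e^\alpha$ add $\alpha$ to the charge. So by (F2) the charges of $X$ lie in $L+\lambda$, and its part $X_\lambda$ of charge $\lambda$ is the Heisenberg module generated by $\xi$. As $\xi$ is a vacuum vector, $X_\lambda$ is an irreducible Fock space.

A nonzero submodule of $X$ contains a nonzero vector of some charge $\lambda+\alpha$. By Lemma 4.1(1) it meets $X_\lambda$ nontrivially, and so it contains $\xi$. Thus $X$ is simple. Its two projections therefore identify it with the submodule generated by $w$ and with the submodule generated by $e^\lambda$. The latter is $V_{L+\lambda}$, by (\ref{ope}).

Taking $W=V_{L+\lambda}$ and $w=e^\lambda$ shows that each $V_{L+\lambda}$ is simple, and their charges distinguish them. In general $W$ is a sum of such modules, and hence a direct sum.\done

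\head{Theorem 4.3:} {\it Part (b) holds. The dual of the $V_{L,h}$-module $V_{L+\lambda}$ is $V_{L+2h-\lambda}$.}

\head{Proof:} \emph{Modules.} Weak modules do not depend on the conformal vector. So Proposition 4.2 and Theorem 3.1 show that $V_{L,h}$ is simple and regular. Every weak module is admissible: grade each simple summand by $L_h(0)$ minus its least eigenvalue. Since $L^o/L$ is finite, a weak module is ordinary exactly when it has finitely many simple summands. Neither description involves $h$, so the three categories are those of $V_L$. Regularity implies rationality, because on an admissible module the semisimple operator $\deg-L_h(0)$ commutes with all modes, and within each of its eigenspaces every submodule is graded.

\emph{Duals.} For $\beta\in H$, the state $v=\beta(-1)\vac$ satisfies $L_h(0)v=v$ and $L_h(1)v=-2(h,\beta)\vac$. By (F3), $\beta(0)$ acts on $(V_{L+\lambda})'$ as the transpose of $2(h,\beta)-\beta(0)$. So this simple module has charges $L+2h-\lambda$, and Proposition 4.2 identifies it. The case $\lambda=0$ is the criterion for self-duality.

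\emph{$C_2$-cofiniteness.} By (F4), $V_L/C_2(V_L)$ is spanned by polynomials in $H$ multiplied by the $e^\alpha$. Let $\gamma$ run over a basis of $L$ and its negatives, and put $N=(\gamma,\gamma)$. By (\ref{ope}), $(e^\gamma)_{-2}e^{-\gamma}$ is congruent to a nonzero multiple of $\gamma(-1)^{N+1}\vac$. So the polynomials in $H$ span a finite-dimensional space in the quotient. If $p=(\gamma,\alpha-\gamma)\geq1$, then $e^\alpha$ is a multiple of $(e^\gamma)_{-p-1}e^{\alpha-\gamma}\in C_2(V_L)$. So $e^\alpha$ survives only if $|(\gamma,\alpha)|\leq(\gamma,\gamma)$ for all these $\gamma$, which leaves finitely many $\alpha$.\done

\noindent
{\sc Remark:} Proposition 4.3 of \cite{DM} asserts that the shift preserves duals. Theorem 4.3 shows that this is so only when $2h\in L$. The criterion for self-duality stated there is nevertheless correct, as we have just seen.

\section{Families and Types}

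From now on $h\in L^o$, so every $V_{L,h}$ has the properties listed in (b).

\head{Theorem 5.1:} {\it Parts (c) and (d) hold.}

\head{Proof:} Let $h$ run over $L-\lambda$. The partition function of $V_{L,h}$ is always $\theta_{L+\lambda}/\eta^l$, which is that of the $V_L$-module $V_{L+\lambda}$, while $c_h$ is unbounded. This gives (c). All members of the family are holomorphic if $L=L^o$, and none is self-dual if $2\lambda\notin L$.

For (d), take any integer $r>|c|$. Let $L$ be the orthogonal sum of $3r+c/8$ copies of $E_8$, and let $h$ be a sum of $r$ roots from different copies. Then $L=L^o$, so $V_{L,h}$ is holomorphic, and $c_h=(24r+c)-24r=c$. By (\ref{wt}) its lowest weight is $-r$, so different $r$ give nonisomorphic algebras.\done

Following \cite{DM}, we write $II$ or $I$ according as $V$ is self-dual or not, $A$ or $B$ according as $\dim V_0>1$ or not, and $-$ or $+$ according as negative weights occur or not.

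\head{Theorem 5.2:} {\it Part (e) holds.}

\head{Proof:} Suppose that $v\neq0$ has the lowest weight $-m<0$ in a vertex operator algebra. Then $L(1)v=0$, so
\[
L(1)L(-1)^{j+1}v=(j+1)(j-2m)L(-1)^jv .
\]
Hence $L(1)^m$ does not kill $L(-1)^mv\in V_0$. It does kill $\vac$, so $\dim V_0\geq2$.

By (\ref{wt}), $V_{L,h}$ has negative weights exactly when some point of $L$ is nearer to $h$ than $0$ is. Otherwise $\dim V_0$ is the number of points of $L$ nearest to $h$. Take $L=2\Z^2$ in the Euclidean plane, so that $L^o=\frac12\Z^2$, and let $h=(h_1,h_2)$. The points nearest to $h$ and the criterion $2h\in L$ give the following types.
\[
\begin{array}{c|c|cc}
 &\mbox{nearest points}&h_2=0&h_2=\frac12\\ \hline
h_1=0&(0,0)&IIB+&IB+\\
h_1=1&(0,0),\ (2,0)&IIA+&IA+\\
h_1=2&(2,0)&IIA-&IA-
\end{array}
\]
Adding an even positive-definite orthogonal summand to $L$, with $h$ unchanged, preserves the type and raises the central charge by the rank of the summand. So each type occurs infinitely often.\done

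\end{document}
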